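\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\begin{document}

\begin{center}
{\bf Coherent Distributions of Finite Rank} \\[1cm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent\rule{\textwidth}{0.4pt}\\[.2cm]
This work asks which individual quantum states are carried into quantum states by the classical Liouville flow of $H=p^2/2m+V(q)$. One pure state, followed for an arbitrarily short time, already forces a $C^2$ potential to be quadratic. For mixed states this fails from rank two on, and for analytic potentials on the line all the exceptions of finite rank are found. The potential is $-\hbar\omega/2$ times the logarithm of a finite sum of Gaussians of equal width, and the state is the classical Gibbs distribution at $k_BT=\hbar\omega/2$. The Coulomb, Yukawa and anharmonic polynomial potentials in three dimensions admit no such state of finite rank. \\
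\noindent\rule{\textwidth}{0.4pt}

\section{Introduction}

For a quadratic Hamiltonian the Wigner function of every quantum state obeys the classical Liouville equation \cite{gro,moy}. Grigorescu \cite{cdq,cpw} calls a phase-space distribution coherent if it keeps its functional form under the Liouville flow. He concludes that the family of Wigner functions ${\sf f}_\psi$, with $\psi$ evolving by the Schr\"odinger equation, is coherent only for potentials of degree at most two, and he leaves open the description of the space of coherent solutions.

The strongest general result in this direction known to us is due to Dias and Prata \cite{dp}, following Dragt and Habib \cite{dh}. It states that a change of phase-space coordinates which preserves the set of {\it all} pure, or all mixed, Wigner functions is affine and symplectic or antisymplectic. This does not exclude particular states which survive a nonlinear flow. For a Gaussian initial state, Hudson's theorem \cite{hud} shows that the transported distribution is unphysical unless it stays Gaussian, as noted in \cite{ksr}. Negative eigenvalues produced by classical evolution are discussed in \cite{bw,ksr}. Huber and Kleinmann \cite{hk} construct special states for which modifications of the Moyal equation give negative probabilities at short times. Claeys and Polkovnikov \cite{cp} study the spectrum of the operator associated with a classical Gibbs distribution.

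Here the initial state is arbitrary and no wave equation is assumed. We require only that one solution of the Liouville equation be the Wigner function of a density operator during some interval of time. There are three results:

- If the state is pure and $V\in C^2(\R^n)$, then $V$ is quadratic (Theorem 1).

- No state of finite rank has this property for a non-quadratic algebraic potential, for a non-quadratic exponential polynomial, or for the radial Yukawa, Morse and Woods-Saxon potentials (Theorem 2).

- There are non-quadratic potentials with such a state of any rank $r\ge2$. For analytic potentials on the line we find all of these potentials and all of their states of finite rank (Theorem 3).

Several classical ideas enter the proofs. The pure case reduces to a version, on measurable sets, of Acz\'el's mean value equation \cite{acz}. For finite rank the force satisfies a rational addition theorem, of the kind studied by Shulman \cite{shu}, and its continuation to the complex plane follows Weierstrass' duplication argument. The classification uses Picard-Vessiot theory \cite{ps} and the Bernstein-Widder theorem \cite{wid}.

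Section 2 derives the basic constraint and treats pure states. Section 3 excludes finite rank for the usual potentials, and Section 4 gives the classification. Two algebraic steps are proved in the appendices.

\section{The Liouville equation for density kernels}

We set $\hbar=m=1$ unless these constants are displayed. To a real distribution ${\sf f}$ on $T^*\R^n$ we associate, as in \cite{cdq,cp}, the Hermitian kernel
\begin{equation}
\rho_t(a,b)=\int d^np~\re^{\ri k\cdot p}\,{\sf f}(q,p,t)~~,~~a=q+\frac k2~~,~~b=q-\frac k2~~.
\end{equation}
The Liouville equation becomes
\begin{equation}
\ri\partial_t\rho+\tfrac12(\Delta_a-\Delta_b)\rho=K\rho~~,~~K(a,b)=k\cdot\nabla V(q)~~, \label{le}
\end{equation}
where $\frac12(\Delta_a-\Delta_b)=\nabla_q\cdot\nabla_k$. A {\it solution} on an open interval $I$ is a continuous map $t\mapsto\rho_t\in L^2(\R^{2n})$ which satisfies (\ref{le}) in the sense of distributions wherever $V(q)$ is defined. It is {\it coherent} if every $\rho_t$ is the kernel of a density operator, that is, positive and of trace one. Rank always means operator rank.

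We call $V$ {\it quadratic} if it is a polynomial of degree at most two. Then $K=V(a)-V(b)$, and (\ref{le}) is the von Neumann equation. In that case every density operator generates a coherent solution of constant rank.

For vectors in $\C^r$ the dot denotes the bilinear product. \\[.2cm]
{\bf Lemma 1.} {\it Let $V$ be $C^1$ on an open convex set $B$, and let $\rho_t$ be a solution which is positive for $t$ near $t_0$. Suppose that $\rho_{t_0}=\Psi(a)\cdot\bar\Psi(b)$ on $B\times B$, where $\Psi=(\psi_1,\dots,\psi_r)$ has linearly independent components on $B$. Then there is $X\in L^2_{loc}(B,\C^r)$ such that, almost everywhere on $B\times B$,}
\begin{equation}
K(a,b)\,\Psi(a)\cdot\bar\Psi(b)=X(a)\cdot\bar\Psi(b)-\Psi(a)\cdot\bar X(b)~~. \label{tan}
\end{equation}

{\it Proof.} Let $\chi\in C_c^\infty(B)$ be orthogonal to all $\psi_j$. By (\ref{le}) the function $\langle\chi|\rho_t|\chi\rangle$ is $C^1$. It is nonnegative and vanishes at $t_0$, so its derivative vanishes there. Each kinetic term contains one undifferentiated $\chi$ and gives zero. Hence the kernel $K\rho_{t_0}$ has zero expectation in $\chi$, and by polarization it has zero matrix element between any two such functions.

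Choose test functions $\varphi_j$ with $\langle\psi_i|\varphi_j\rangle=\delta_{ij}$, and apply this to functions of the form $\chi-\sum_j\langle\psi_j|\chi\rangle\varphi_j$ with $\chi$ arbitrary. We obtain $K\rho_{t_0}=X_1(a)\cdot\bar\Psi(b)+\Psi(a)\cdot\bar X_2(b)$ with $X_1,X_2\in L^2_{loc}$. The left side is anti-Hermitian, so (\ref{tan}) holds with $X=(X_1-X_2)/2$. $\Box$

\subsection{Pure states}

{\bf Theorem 1.} {\it If $V\in C^2(\R^n)$ admits a coherent solution of rank one on some open interval, then $V$ is quadratic.} \\[.2cm]
\indent{\it Proof.} Fix $t$, write $\rho_t=\psi(a)\bar\psi(b)$ and put $Z=\{\psi\ne0\}$. The equalities below hold almost everywhere on $Z\times Z$. They may be differentiated when both sides are $C^1$, because a $C^1$ function has zero gradient almost everywhere on a level set.

By Lemma 1, $K=U(a)-\bar U(b)$ with $U=X/\psi$. Fixing a typical $b_0\in Z$ gives $K=u(a)-u(b)+{\rm const}$, where $u=K(\cdot,b_0)\in C^1$. Applying $\nabla_a\mp\nabla_b$ we get
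\begin{equation}
2\nabla V(q)=\nabla u(a)+\nabla u(b)~~,~~\nabla^2V(q)\,k=\nabla u(a)-\nabla u(b)~~, \label{jen}
\end{equation}
where $\nabla^2V$ is the Hessian. Fixing $b$ in the first equation shows that $\nabla u$ agrees almost everywhere on $Z$ with a $C^1$ vector field $g$. Differentiating $2\nabla V(q)=g(a)+g(b)$ gives $\nabla g(a)=\nabla^2V(q)=\nabla g(b)$. Thus all three equal one constant symmetric matrix $A$. The second equation in (\ref{jen}) now gives $\nabla u(a)=Aa+\ell$ with $\ell$ constant, and the first gives
\begin{equation}
\nabla V(q)=\nabla Q(q)~~\mbox{almost everywhere on }\{\rho_t\ne0\}~~,~~Q(q)=\tfrac12q\cdot Aq+\ell\cdot q~~. \label{loc}
\end{equation}

For nearby times the sets $\{\rho_t\ne0\}$ overlap in positive measure, by continuity in $L^2$. Hence $Q$ is independent of $t$, and $\rho_t$ solves the von Neumann equation with potential $Q$. The propagator of that equation preserves the Schwartz space, so its tempered solutions are unique. Therefore $\rho_t=\psi_t(a)\bar\psi_t(b)$, where
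\begin{equation}
(\ri\partial_t+\tfrac12\Delta-Q)\psi_t=0~~. \label{se}
\end{equation}

Suppose that $\nabla V\ne\nabla Q$ throughout a ball $B$ centred at $q_0$. Since $B$ is convex, (\ref{loc}) forces $\psi_t=0$ on $B$ for all $t\in I$. We use Holmgren's theorem \cite[Theorem 8.6.5]{hor}: a distribution solving a linear equation with analytic coefficients, and vanishing on one side of a non-characteristic surface, vanishes near that surface.

Take $[t_0-\delta,t_0+\delta]\subset I$ and let $R$ increase in the ellipsoids $|q-q_0|^2/R^2+(t-t_0)^2/\delta^2\le1$. For small $R$ they miss the support of $\psi$. A first contact with the support would have $q\ne q_0$, and there the boundary is non-characteristic for (\ref{se}). So no contact occurs and $\psi_{t_0}=0$, a contradiction. Thus $\nabla V=\nabla Q$ everywhere. $\Box$ \\[.2cm]
\indent If the classical flow $\Phi_t$ is complete, it preserves the $L^2$ norm of ${\sf f}$, and hence $Tr\,\hat\rho^2$. A pure state therefore cannot be carried into a mixed state. It follows that for non-quadratic $V\in C^2$ and {\it every} normalized $\psi\in L^2$, the times at which ${\sf f}_\psi\circ\Phi_{-t}$ is the Wigner function of a density operator form a closed nowhere dense set.

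\section{Potentials without coherent states of finite rank}

An exponential polynomial is a finite sum of polynomials multiplied by exponentials $\re^{\lambda\cdot q}$, $\lambda\in\C^n$. \\[.2cm]
{\bf Theorem 2.} {\it Let $V$ be real analytic on an open set $\Omega\subset\R^n$ of full measure. Suppose that one of the following holds:

(i) on each component of $\Omega$, $V$ is algebraic and not quadratic;

(ii) $V$ is an exponential polynomial and not quadratic;

(iii) $n\ge2$ and $V=v(|q|)$, where $v$ is meromorphic on $\C$ and not even.

\noindent Then a solution with $\rho_{t_0}\ne0$ of finite rank cannot be positive for all $t$ near $t_0$.} \\[.2cm]
\indent Case (i) includes the many-body Coulomb and Lennard-Jones potentials, and (ii) includes polynomial, trigonometric and Toda potentials. Case (iii) includes the Yukawa, Morse and Woods-Saxon potentials. We first show that the functions in (\ref{tan}) can be chosen as regular as $K$. \\[.2cm]
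{\bf Lemma 2.} {\it Let ${\cal A}$ be a $\C$-algebra of real analytic functions on a ball $B$, closed under conjugation, whose quotient field contains $K(\cdot,b)$ for all $b\in B$. If (\ref{tan}) holds with measurable $\Psi\ne0$ and $X$, then it holds everywhere for some other pair $\Psi\ne0$, $X$ with components in ${\cal A}$.} \\[.2cm]
\indent{\it Proof.} Measurable functions modulo null sets form a vector space over the quotient field of ${\cal A}$. Choose a linear functional $\pi$ on this space with $\pi\Psi\ne0$, and scale it so that $\pi\Psi$ and $\pi X$ have components in ${\cal A}$. For almost every fixed $b$, apply $\pi$ to (\ref{tan}) in the variable $a$. Then, for each fixed $a$, apply the functional $y\mapsto\overline{\pi\bar y}$ in the variable $b$, using $K(a,\cdot)=-K(\cdot,a)$. The result is (\ref{tan}) for $\pi\Psi$ and $\pi X$. $\Box$ \\[.2cm]
\indent{\it Proof of Theorem 2.} Suppose that such a solution exists. By Lemmas 1 and 2, (\ref{tan}) holds on some ball $B\subset\Omega$ with analytic $\Psi\ne0$ and $X$. Restrict it to a line $q_*+s\xi$, where $\Psi(q_*)\ne0$ and $\xi$ is any unit vector. Near $s=0$ this gives (\ref{tan}) in one dimension, with
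$$K(a,b)=(a-b)F\Big(\frac{a+b}2\Big)~~,~~F(s)=\xi\cdot\nabla V(q_*+s\xi)~~.$$
Write $\rho=\Psi(a)\cdot\bar\Psi(b)$ for whichever pair $\Psi,X$ is in use. We establish three properties of $F$.

{\it $F$ extends meromorphically to $\C$.} Suppose that $F$ is meromorphic for $|s|<R$. Apply Lemma 2 on a small interval $(-\epsilon,\epsilon)$, with ${\cal A}$ the functions holomorphic for $|a|<2R-\epsilon$. Then (\ref{tan}) expresses $F((a+b)/2)$ as a quotient of functions holomorphic on the corresponding bidisc. Putting $a=s+c$, $b=s-c$, with $c$ small and generic, extends $F$ to $|s|<3R/2$. Iteration gives the claim.

{\it If $F$ is rational, it is a polynomial.} By Lemma 2 we may take $\Psi$ and $X$ polynomial. Let $\Psi_da^d$ be the leading term of $\Psi$. The denominator of $F((a+b)/2)$ divides $(a-b)\rho$, whose top homogeneous part is $|\Psi_d|^2(a-b)a^db^d$. This is not divisible by $a+b$, so the denominator is constant.

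{\it If $F$ is an exponential polynomial, it is affine.} Take $\Psi$ and $X$ to be exponential polynomials. Regard all functions as polynomials whose coefficients are sums of exponentials; this representation is unique. Assume $F\ne0$. Let $\Psi_d(a)a^d$ and $F_h(a+b)\,(a+b)^h$ be the leading terms of $\Psi(a)$ and $F((a+b)/2)$, and put $\rho_d=\Psi_d(a)\cdot\bar\Psi_d(b)\neq0$. The top homogeneous part of the left side of (\ref{tan}) is
$$(a-b)(a+b)^ha^db^d\,F_h\rho_d~~.$$
The right side has no monomial of degree greater than $d$ in both variables. On the left the coefficient of $a^{d+h}b^{d+1}$ is $(h-1)F_h\rho_d$, so $h\le1$. Comparing the coefficients of $a^{d+h+1}b^d$ gives
$$F_h(a+b)\,\rho_d=X_{d+h+1}(a)\cdot\bar\Psi_d(b)~~,$$
where $X_j$ is the coefficient of $a^j$ in $X$.

A term $w\re^{\lambda a}$ of $\Psi_d$ contributes $|w|^2\re^{\lambda a+\bar\lambda b}$ to $\rho_d$, so every exponent of $\bar\Psi_d(b)$ occurs in $\rho_d$. Multiplication of $\rho_d$ by $F_h$ therefore creates no new exponent in $b$. In the lexicographic order on $\C$ the largest exponents add under multiplication, and so do the smallest. Hence $F_h$ is constant. This settles $h=0$. If $h=1$, subtract the real linear term $F_1\,(a+b)$ from $F((a+b)/2)$. This only replaces $X$ by $X-F_1a^2\Psi$, and we return to $h=0$.

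An algebraic function meromorphic on $\C$ is rational. Thus in cases (i) and (ii), $(\xi\cdot\nabla)^3V(q_*)=0$ for a dense set of $q_*\in B$ and $\xi$. Then $V$ is quadratic on the component containing $B$, a contradiction.

In case (iii) take a line at distance $\delta>0$ from the origin. After a shift of $s$ we have $F(s)=sv'(z)/z$, with $z=\sqrt{s^2+\delta^2}$. Since $F$ is single-valued around $s=\ri\delta$, the function $v'(z)/z$ is even. Hence $v$ is even, again a contradiction. $\Box$

\section{Finite temperature solutions}

Theorem 1 does not extend to mixed states. Choose $\omega>0$, distinct points $q_1,\dots,q_r\in\R^n$, and weights $w_j>0$ with sum one. Let
\begin{equation}
V(q)=-\frac{\hbar\omega}2\ln\sum_{j=1}^rw_j\,\re^{-m\omega|q-q_j|^2/\hbar}~~. \label{pot}
\end{equation}
The classical Gibbs distribution at $k_BT=\hbar\omega/2$ is then
\begin{equation}
{\sf f}=\frac{\re^{-2H/\hbar\omega}}{(\pi\hbar)^n}=\sum_{j=1}^r\frac{w_j}{(\pi\hbar)^n}\exp\Big(-\frac{p^2}{m\hbar\omega}-\frac{m\omega}\hbar|q-q_j|^2\Big)~~. \label{gib}
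\end{equation}
As a function of $H$, it is a stationary solution of the Liouville equation. It is also the Wigner function of a mixture of $r$ Glauber states at rest, so it is coherent of rank $r$. For $r\ge2$ the field $\nabla V-m\omega^2q$ is bounded and not constant, so $V$ is not quadratic. For example, equal weights at $q=\pm d$ on the line give, up to a constant,
$$V=\frac{m\omega^2q^2}2-\frac{\hbar\omega}2\ln\cosh\frac{2m\omega dq}\hbar~~,$$
which is a double well when $2m\omega d^2>\hbar$. On the line there are no further analytic examples. \\[.2cm]
{\bf Theorem 3.} {\it Let $V$ be real analytic on $\R$ and not quadratic. There is a coherent solution on an open interval $I$, with $\rho_t$ of finite rank for every $t\in I$, if and only if $V$ has the form (\ref{pot}) with $r\ge2$, up to an additive constant. The solution is then unique and is the stationary distribution (\ref{gib}).} \\[.2cm]
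\indent Sufficiency was just shown. For the converse put $F=V'$. We note first that
\begin{equation}
F\Big(\frac{a+b}2\Big)~~\mbox{is not locally a finite sum }\sum_jg_j(a)h_j(b)~~. \label{nfr}
\end{equation}
Otherwise the derivatives of $F$ would span a finite-dimensional space. Then $V$ would be an exponential polynomial, contrary to Theorem 2.

\subsection{Analyticity of the state}

The sets of times at which the rank is at most a given integer are closed. By Baire's theorem and lower semicontinuity, the rank has a constant value $r$ near some time, which we take as $t=0$. Equation (\ref{le}) shows that $t\mapsto\rho_t$ is smooth with values in distributions.

Choose test functions $\chi_1,\dots,\chi_r$ for which $G_{ij}(t)=\langle\chi_i|\rho_t|\chi_j\rangle$ is positive definite near $t=0$, and set
$$\varphi_j(t)=\sum_i\chi_i\,(G^{-1/2})_{ij}~~,~~\psi_j(t)=\rho_t\varphi_j(t)~~.$$
Then $\rho_t=\Psi(a,t)\cdot\bar\Psi(b,t)$ and $\langle\psi_i|\varphi_j\rangle=\delta_{ij}$. Moreover $\Psi$ is smooth in $t$ with values in distributions.

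Let $D=\ri\partial_t+\frac12\partial^2$, where $\partial$ is the space derivative. Pairing (\ref{le}) in $b$ with a test function $\chi$ gives
$$\sum_j\langle\psi_j|\chi\rangle D\psi_j=\Gamma_\chi\cdot\Psi~~,~~\Gamma_\chi(a,t)=\int db\,\big[K(a,b)\bar\Psi(b,t)+\overline{D\Psi}(b,t)\big]\chi(b)~~.$$
The vector $\Gamma_\chi$ is {\it regular}, meaning that it is smooth and all its time derivatives are analytic in $a$. Taking $\chi=\varphi_j(t)$ gives the first equation below, with a regular matrix $M$. Replacing an arbitrary $\chi$ by $\chi-\sum_j\langle\psi_j|\chi\rangle\varphi_j$ gives the second, with a regular vector $\Gamma$ depending on $\chi$:
\begin{equation}
D\Psi=M\Psi~~,~~\Gamma\cdot\Psi=0~~. \label{con}
\end{equation}
Suppose that $\sum_{l\le j}P_l\cdot\partial^l\Psi=0$ with regular coefficients. Applying $D$ and using (\ref{con}) gives a relation of the same kind, of order $j+1$, with leading coefficient $\partial P_j$. By induction, for every $j$,
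\begin{equation}
(\partial^j\Gamma)\cdot\partial^j\Psi+\mbox{terms of lower order}=0~~. \label{rel}
\end{equation}

For every $a_0\in\R$ the vectors $\partial^j\Gamma(a_0,0)$, for all $j$ and $\chi$, span $\C^r$. If not, some $v\ne0$ has $v\cdot\Gamma(a,0)=0$ for all $a$ and $\chi$, by analyticity. With $u=v\cdot\bar\Psi(\cdot,0)\ne0$, this implies that $[K(a,\cdot)-K(a_0,\cdot)]u$ lies in the span of the $\bar\psi_j(\cdot,0)$ for every $a$. Multiplication by $u$ is injective on analytic functions, so $K$ is a finite sum of products. The same is then true of $\frac12(\partial_a-\partial_b)K=F((a+b)/2)$, contrary to (\ref{nfr}).

Choose $r$ relations (\ref{rel}) with independent leading coefficients at $(a_0,0)$, and differentiate them in $a$ to a common order. At $t=0$ they form a nonsingular linear ordinary differential system with analytic coefficients near $a_0$. Thus $\Psi(\cdot,0)$ is analytic on $\R$. By (\ref{con}), so are all $\partial_t^j\Psi(\cdot,0)$.

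\subsection{The Maxwell factor}

Let $\cM$ be the quotient field of the complex-valued real analytic functions on $\R$. Let $\cR=\cM\otimes_\C\cM$ be the ring of finite sums $\sum g_j(a)h_j(b)$ with $g_j,h_j\in\cM$. The Taylor series of $\rho_t$ at $t=0$ is an element $\rho\in\cR[[t]]$ which solves
\begin{equation}
\ri\partial_t\rho+\partial_q\partial_k\rho=kF\rho~~. \label{fle}
\end{equation}
In this formal setting we say that $\rho$ has {\it finite rank} if the infinite matrix $(\partial_a^i\partial_b^j\rho)_{i,j\ge0}$ has finite rank over the quotient field, where $\partial_a=\frac12\partial_q+\partial_k$ and $\partial_b=\frac12\partial_q-\partial_k$. This property is preserved by linear combinations with constant coefficients and by differential homomorphisms. Our series has it, since $\rho=\Psi(a,t)\cdot\bar\Psi(b,t)$.

By (\ref{fle}) at $t=0$, $F(q)$ lies in the quotient field of $\cR$, and by (\ref{nfr}) it does not lie in $\cR$. Appendix 1 turns this into a pole. It embeds $\cR$ in a ring of formal power series in a variable $x$, with $\partial_q=\partial_x$, in which $F$ has a pole at $x=0$. Appendix 2 shows that in the presence of a pole every nonzero solution of finite rank satisfies $\partial_t\rho=0$ and $\partial_k\rho=-k\rho/\beta$, for a nonzero constant $\beta$.

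Since the embedding is injective, $\partial_t\rho_t$ vanishes at $t=0$, and $\partial_k\rho_0/(k\rho_0)$ is a nonzero function annihilated by $\partial_q$ and $\partial_k$. It is therefore a complex number, again denoted by $-1/\beta$. Equation (\ref{fle}) now gives $\partial_q\rho_0=-\beta F\rho_0$, so that
\begin{equation}
\rho_0=c\,\re^{-k^2/2\beta-\beta V(q)}~~. \label{mb}
\end{equation}

\subsection{The form of the potential}

The kernel (\ref{mb}) is Hermitian and even in $k$, hence real. So $\beta$ is real, square integrability gives $\beta>0$, and positivity gives $c>0$. Put $E(q)=c\,\re^{2q^2/\beta-\beta V(q)}$. Since $a^2+b^2=2q^2+k^2/2$,
$$E\Big(\frac{a+b}2\Big)=\re^{(a^2+b^2)/\beta}\rho_0(a,b)$$
is a positive kernel of rank $r$.

The Bernstein-Widder theorem \cite{wid} states that a continuous function on $\R$ for which this kernel is positive has the form $E(q)=\int\re^{\lambda q}d\mu(\lambda)$, with $\mu\ge0$. The rank of the kernel is the dimension of the span of the functions $\lambda\mapsto\re^{\lambda a/2}$ in $L^2(\mu)$. This is the number of points in the support of $\mu$, so $\mu$ has exactly $r$ atoms. Writing $\omega=2/\beta$ and denoting the atoms by $2\omega q_j$, we obtain (\ref{pot}) up to a constant, and (\ref{gib}) at $t=0$. Since $V$ is not quadratic, $r\ge2$.

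For (\ref{pot}), $V''$ is bounded. The classical flow is thus smooth and complete, and $L^2$ solutions of the Liouville equation are determined by their value at one time. Hence (\ref{gib}) holds on all of $I$. Finally, $\omega^2=\lim_{q\to\infty}V'(q)/q$ is determined by $V$, so the solution is unique. This proves Theorem 3. $\Box$

\section{Conclusions}

The restriction to quadratic potentials found in \cite{cdq} for the whole family of Wigner functions follows already from one pure state on one interval of time. For the Coulomb potential and the other potentials of Theorem 2, no mixture of finitely many states is coherent either.

Rank two is the first rank at which exceptions occur. For analytic potentials on the line, the coherent solutions of finite rank are the quantum evolutions in quadratic potentials and the Gibbs distributions (\ref{gib}). In the second case stationarity, the Maxwell distribution of momenta, and the temperature $\hbar\omega/2k_B$ are all consequences of finite rank and positivity.

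The classification has been proved only for $n=1$ and analytic $V$. For $n>1$, sums of potentials (\ref{pot}) and of a quadratic potential, acting in mutually orthogonal subspaces, give further examples. We do not know whether these are all. Replacing the sum in (\ref{pot}) by an integral gives coherent solutions of infinite rank, which are not classified here.

\section{Appendix 1: Expansion at a pole}

{\bf Lemma 3.} {\it Let $F$ belong to the quotient field of $\cR$ but not to $\cR$, with $\partial_kF=0$. There are a differential field $(\kappa,\partial_k)$, with algebraically closed field of constants $C\supset\C$, and an injective homomorphism $\tau:\cR\to\kappa[[x]]$ such that $\tau\partial_q=\partial_x\tau$ and $\tau\partial_k=\partial_k\tau$. Extended to quotient fields, it sends $F$ to an element of $C((x))$ with a pole.} \\[.2cm]
\indent{\it Proof.} Choose a finitely generated subfield $\cM_1\subset\cM$ over $\C$ such that $F$ is in the quotient field of $\cR_1=\cM_1\otimes_\C\cM_1$. The ring $\cR_1$ is a localization of the coordinate ring of a smooth irreducible affine variety. It is thus a normal Noetherian domain, equal to the intersection of its localizations at primes of height one. Since $F\notin\cR_1$, there is such a prime $\mathfrak p_1$ with $F=N/N'$, where $N'\in\mathfrak p_1$ and $N\in\cR_1\setminus\mathfrak p_1$.

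As $\cR$ is a free $\cR_1$-module, some prime of $\cR$ lies over $\mathfrak p_1$. Hence $1/F=N'/N$ is not a unit in the ring $\cR'=\cR[1/N]$, which is stable under both derivations. The ideal generated by $1/F$ is stable under $\partial_k$. Enlarge it to a maximal proper $\partial_k$-stable ideal $\mathfrak p$, which is prime in characteristic zero \cite[Chapter 1]{ps}. Let $\kappa$ be the quotient field of $\cR'/\mathfrak p$, extended by the algebraic closure $C$ of its constants. With brackets denoting classes modulo $\mathfrak p$, the Taylor map
$$\tau(y)=\sum_{j\ge0}[\partial_q^jy]\,\frac{x^j}{j!}~~,~~y\in\cR'~~,$$
is a ring homomorphism with the required commutation rules.

Its kernel is a proper ideal stable under $\partial_a$. Suppose that it contains a nonzero element $y=\sum g_j(a)h_j(b)$ of $\cR$. We may take the $g_j$ independent over $\C$ and $h_1\ne0$. The Wronskian matrix of the $g_j$ is invertible over $\cM$, so the unit $h_1(b)$ is a combination of the $\partial_a^iy$. This is impossible, and so $\tau$ is injective.

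Finally, $\tau(1/F)$ is nonzero, has no constant term, and is annihilated by $\partial_k$. Its inverse therefore lies in $C((x))$ and has a pole. $\Box$ \\[.2cm]
\indent The image of $k=a-b$ is an element of $\kappa$ with derivative one, still denoted by $k$.

\section{Appendix 2: Formal solutions of finite rank}

{\bf Lemma 4.} {\it Let $\kappa$, $C$, $k$ be as in Appendix 1, and let $F\in C((x))$ have a pole. If $\rho\in\kappa[[t,x]]$ is a nonzero solution of finite rank of (\ref{fle}), with $\partial_q=\partial_x$, then $\partial_t\rho=0$ and $\partial_k\rho=-k\rho/\beta$ for some nonzero $\beta\in C$.} \\[.2cm]
\indent{\it Proof.} Write $\rho=\sum_{j\ge\nu}v_jx^j$, with $v_j\in\kappa[[t]]$ and $v_\nu\ne0$, and call $\nu$ the order of $\rho$. Comparing the lowest powers of $x$ in (\ref{fle}) shows that $\nu\ge1$ and that the pole is simple. Thus $F=\alpha/x+\sum_{l\ge0}F_lx^l$ with $\alpha\ne0$, and
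\begin{equation}
j\,\partial_kv_j-\alpha kv_j=k\sum_{l\ge0}F_lv_{j-1-l}-\ri\partial_tv_{j-1}~~. \label{rec}
\end{equation}

{\it Step 1: the field of coefficients.} For each $N$, the coefficients of $t^ix^j$ with $j\ge1$ and $i+j\le N$ satisfy a closed triangular linear differential system over $C(k)$. Consider the integral domain
$$\cT=\bigoplus_{\lambda\in\mathbb Q}\re^{\lambda\alpha k^2}\,C((1/k))~~,$$
whose quotient field has constants $C$ \cite[Chapter 3]{ps}. The operator $j\partial_k-\alpha k$ annihilates $\re^{\alpha k^2/2j}$ and is bijective on every summand with $\lambda\ne1/2j$. By induction on $j$, each system has a full set of solutions in $\cT$. A solution of order $\nu$ has in $v_j$ only the exponents $\lambda=1/2l$ with $\nu\le l\le j$.

These solutions generate an increasing sequence of Picard-Vessiot fields over $C(k)$. Let $L$ be their union. We use two standard facts, valid because $C$ is algebraically closed \cite[Chapter 1]{ps}:

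- Picard-Vessiot extensions exist and are unique up to differential isomorphism. The coefficients of $\rho$ generate a field with no new constants, so this field embeds in $L$ over $C(k)$, one system at a time. We may thus assume $\rho\in L[[t,x]]$.

- An element of $L$ fixed by all differential automorphisms of $L$ over $C(k)$ lies in $C(k)$. This follows from the Galois correspondence, since automorphisms extend along the sequence.

{\it Step 2: the dominant term.} Let $\rho$ be any nonzero solution of finite rank in $L[[t,x]]$, of order $\nu$. Let $w_j\in C((1/k))[[t]]$ be the coefficient of $\re^{\alpha k^2/2\nu}$ in $v_j$. Then $w_\nu=c(t)$ is a nonzero element of $C[[t]]$, and
\begin{equation}
j\,\partial_kw_j+\alpha\Big(\frac j\nu-1\Big)kw_j=k\sum_{l\ge0}F_lw_{j-1-l}-\ri\partial_tw_{j-1}~~. \label{rew}
\end{equation}
For $j>\nu$ the operator on the left raises the degree in $k$ by exactly one. By induction, no $w_j$ contains a positive power of $k$. Divide (\ref{rew}) by $k$ and set $1/k=0$. This shows that $\sum_jw_jx^j$ reduces to $c(t)Y^\nu$, where $Y=x+\dots\in C[[x]]$ solves $\alpha\,\partial_xY=FY$.

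Now multiply $\rho$ by $\gamma=\exp[-\alpha(2x^2+k^2/2)/\nu]$. This preserves finite rank. Indeed, $\partial_a\partial_b\ln\gamma=0$, so apart from the factor $\gamma$ the matrix of derivatives is multiplied on the left and right by invertible triangular matrices.

The series $\gamma\rho$ contains only exponents $\lambda\le0$. On the corresponding subring of $\cT$, projection onto $\lambda=0$ is a differential homomorphism. Setting $1/k=0$ in $C[[1/k]]$ is a further homomorphism, under which both $\partial_a$ and $\partial_b$ become $\frac12\partial_x$. These two operations send $\gamma\rho$ to $c(t)E_\nu(x)$, where
$$E_\nu=\re^{-2\alpha x^2/\nu}\,Y^\nu~~.$$
Hence the matrix $(\partial_x^{i+j}E_\nu)$ has finite rank. By the Wronskian criterion, the derivatives of $E_\nu$ are linearly dependent over $C$. So $E_\nu$ is an exponential polynomial over $C$.

{\it Step 3: uniqueness of the order.} Suppose that another nonzero solution of finite rank has order $\mu\ne\nu$. Then
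$$E_\nu^\mu=\re^{\eta x^2}E_\mu^\nu~~,~~\eta=2\alpha\Big(\frac\nu\mu-\frac\mu\nu\Big)\ne0~~.$$
The left side is annihilated by $P(\partial_x)$ for some nonzero polynomial $P$. Hence $P(\partial_x+2\eta x)$ annihilates the nonzero exponential polynomial $E_\mu^\nu$. This is impossible, because that operator raises the polynomial degree by exactly $\deg P$. Thus all nonzero solutions of finite rank in $L[[t,x]]$ have the same order $\nu$.

{\it Step 4: stationarity.} A differential automorphism $\theta$ of $L$ over $C(k)$ multiplies $\re^{\alpha k^2/2\nu}$ by a constant $c_\theta$. Then $\theta\rho-c_\theta\rho$ is a solution of finite rank with no term in $x^\nu$, and it vanishes by Step 3. So the coefficients of $\re^{-\alpha k^2/2\nu}\rho$ are fixed by every $\theta$ and lie in $C(k)$. In particular, $u=w_{\nu+1}-\nu F_0c/\alpha$ belongs to $C(k)[[t]]$. By (\ref{rew}),
$$(\nu+1)\,\partial_ku+\frac\alpha\nu\,ku=-\ri\,\partial_tc~~.$$
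Consider each power of $t$ separately. A finite pole of $u$ would give a pole on the left. If $u$ were a nonzero polynomial in $k$, the left side would have positive degree. The right side is independent of $k$, so $u=0$ and $\partial_tc=0$.

{\it Step 5: identification.} The series $\rho_G=c\,\re^{\alpha k^2/2\nu}Y^\nu$ now solves (\ref{fle}). It has finite rank, because $\gamma\rho_G=cE_\nu$ is an exponential polynomial in $x$. The difference $\rho-\rho_G$ is a solution of finite rank with no term in $x^\nu$, so it vanishes by Step 3. This proves the lemma, with $\beta=-\nu/\alpha$. $\Box$

\end{document}
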